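\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Cuspidality of Functorial Lifts]
{On the Cuspidality of the Functorial Lifts of Cusp Forms on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This Note contains three theorems on one question: how many lifts of a cusp form must be examined before we know that all of them are cuspidal, and that the Sato--Tate law holds?

Let $F$ be a number field, and let $\pi$ be a unitary cuspidal automorphic representation of $GL_n(\mathbb A_F)$, $n\ge 2$. Fix a finite set $S$ of places containing the archimedean and the ramified ones. For $v\notin S$ let $A_v$ be the Satake parameter of $\pi_v$. Given an irreducible algebraic representation $r$ of $GL_n(\mathbb C)$, we say that $r(\pi)$ is \emph{automorphic} if some isobaric sum of unitary cuspidal representations has Satake parameter $r(A_v)$ at every $v\notin S$. That isobaric sum is then denoted by $r(\pi)$. Functoriality predicts that it always exists, but does not say when it is cuspidal.

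Our first result is that one explicit lift decides the matter, in every rank.

\begin{main}\label{TM:A}
Suppose that $r(\pi)$ is automorphic for every irreducible $r$. Let $r_0$ be the representation of highest weight
\[
720\cdot(n-1,\,n-2,\,\dots,\,1,\,0).
\]
Then the following are equivalent.

\textnormal{(1)} $r_0(\pi)$ is cuspidal.

\textnormal{(2)} $r(\pi)$ is cuspidal for every irreducible $r$.

\textnormal{(3)} The classes $A_v$, $v\notin S$, are unitary, and their images are equidistributed in the conjugacy classes of $PU(n)$ for the Haar measure.
\end{main}

Note that the constant $720$ does not depend on $n$. Only lifts of $\pi$ itself are assumed to exist. We need no lifts or tensor products of their cuspidal constituents.

Much is known for $n=2$. If $\pi$ is not of solvable polyhedral type (dihedral, tetrahedral or octahedral), then $\sym^m(\pi)$ is automorphic and cuspidal for $m\le4$, by Gelbart--Jacquet, Kim and Kim--Shahidi (\cite{GJ}, \cite{K}, \cite{KS1}, \cite{KS2}). S.~Wang \cite{W} proved that $\sym^5(\pi)$ is cuspidal when $\pi$ comes from a strongly modular icosahedral representation. In that case $\sym^6(\pi)$ is not cuspidal. Ramakrishnan \cite{R} then showed, granting the automorphy of the symmetric powers, that they are all cuspidal as soon as $\sym^6(\pi)$ is; see also \cite{PR}. Theorem~\ref{TM:A} extends his criterion to $GL(n)$, with a worse constant. For general $n$, Tsang \cite{T} has conditional results on the isobaric summands of $\sym^k(\pi)$. We know of no earlier finite criterion for $n\ge3$.

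If $\pi$ were known to come from a representation of a group, then Theorem~\ref{TM:A} would be a question about closed subgroups of $U(n)$. One could then use Jordan's theorem, or Larsen's alternative \cite{Ka} and the much sharper results which Guralnick and Tiep \cite{GT} obtain from the classification of finite simple groups. The existence of such a group is conjectural (\cite{A}, \cite{L2}), and we do not assume it. Our proof counts the degrees of the cuspidal constituents instead.

\medskip

The second result applies to every semisimple group and uses only the behavior of $L$--functions at $s=1$. Let $G$ be a compact connected semisimple Lie group, and let $(g_v)_{v\notin S}$ be conjugacy classes in $G$. They may be tempered Satake parameters, or the normalized Frobenius classes of a motive. For a representation $r$ of $G$ put
\[
L^S(s,r)=\prod_{v\notin S}\det\bigl(1-r(g_v)Nv^{-s}\bigr)^{-1}.
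\]

\begin{main}\label{TM:B}
Suppose that every $L^S(s,r)$ continues meromorphically to $s=1$ and has no zero there. Suppose also that $L^S(s,r)$ has no pole at $s=1$ when $r$ is irreducible and
\[
1<\dim r\le 4^{\dim G}\,|\pi_1(G)|.
\]
Then it has no pole at $s=1$ for any nontrivial irreducible $r$. The $g_v$ are equidistributed for the Haar measure, in the sense of Dirichlet density.
\end{main}

This complements the theorems of Deligne \cite[\S2.1]{D} and K.~Murty \cite{M}, which deduce nonvanishing from the absence of poles.

For $GL(2)$ we can drop the hypothesis of nonvanishing and list all the possibilities. Let $\omega$ be the central character of $\pi$. Put $a_v=\operatorname{tr}A_v$ and $A^{2j}(\pi)=\sym^{2j}(\pi)\otimes\omega^{-j}$.

\begin{main}\label{TM:C}
Let $\pi$ be a cusp form on $GL(2)/F$, not of solvable polyhedral type. Suppose that every $L^S(s,A^{2j}(\pi))$ continues holomorphically to $\Re s>1$ and meromorphically to $s=1$. Then the numbers $\pm|a_v|=2\cos\theta$ lie in $[-2,2]$ and have a distribution $\mu$ in the sense of Dirichlet density. Either $\mu$ is the Sato--Tate measure, or it is one of the following. Each entry stands for a single measure.

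\textnormal{(1)} The measure on $\theta=k\pi/(m+1)$, $1\le k\le m$, for some $m\ge5$.

\textnormal{(2)} The measure on the odd multiples of $\pi/(2m+2)$, for some $m\ge5$.

\textnormal{(3)} The measure on $\theta=k\pi/30$, $(k,30)=1$.

\textnormal{(4)} The measure on the multiples of $\pi/4$ and of $\pi/5$.

\textnormal{(5)} The distribution of the trace on the binary icosahedral group.

In cases \textnormal{(1)--(3)} some $L^S(s,A^{2j}(\pi))$ vanishes at $s=1$. In cases \textnormal{(4)} and \textnormal{(5)} there is a pole for $2j=10$ and $2j=12$ respectively.
\end{main}

\emph{Remark.} All three theorems are conditional. They take automorphy or analytic continuation as a hypothesis, and they prove no new case of functoriality or of the Sato--Tate conjecture. The constant $720$ is also far from optimal: for $n=2$ the right value is $6$.

Section~\ref{S:1} contains the representation theory needed for Theorem~\ref{TM:A}, which is proved in Section~\ref{S:2}. Theorems~\ref{TM:B} and \ref{TM:C} are proved in Sections~\ref{S:3} and \ref{S:4}.

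\section{Structure Theory for Representations of $SL_n(\mathbb C)$}
\label{S:1}

We write dominant weights of $SL_n(\mathbb C)$ as $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, modulo constant vectors. Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $\lambda^*$ be the highest weight of its dual. We write $[V:V_\mu]$ for the multiplicity of $V_\mu$ in $V$. Put $\rho=(n-1,\dots,1,0)$.

Let $Q^+$ be the set of dominant weights in the root lattice. It indexes the irreducible representations of $PGL_n(\mathbb C)$, and so contains the highest weights of all constituents of $\End V_\lambda$.

For $1\le i\le n-1$, the coefficient of the simple root $\alpha_i$ in $\lambda$ is
\[
s_i(\lambda)=\frac1n\sum_{j\le i<l}(\lambda_j-\lambda_l).
\]
In particular $s_i(\rho)=i(n-i)/2$. For dominant $\lambda$ define
\[
\|\lambda\|=\max_i\, s_i(\lambda)/s_i(\rho).
\]
Only finitely many dominant weights have $\|\lambda\|$ below a given bound, and $\|\lambda^*\|=\|\lambda\|$. If $V_\nu$ occurs in $V_\lambda\otimes V_\mu$, then $\lambda+\mu-\nu$ is a sum of positive roots. Hence
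\begin{equation}\label{E:tri}
\|\nu\|\le\|\lambda+\mu\|\le\|\lambda\|+\|\mu\|.
\end{equation}

We begin with two known lemmas.

\begin{lemma}\label{T:101}
If $\kappa$ and $\nu-\kappa$ are dominant, then $[\End V_\kappa:V_\mu]\le[\End V_\nu:V_\mu]$ for all $\mu$.
\end{lemma}

\emph{Proof.} Let $e_i$ be the raising operator for $\alpha_i$. By \cite{PRV}, $[\End V_\kappa:V_\mu]$ is the dimension of the space of vectors $u\in V_\mu$ of weight zero such that $e_i^{\kappa_i-\kappa_{i+1}+1}u=0$ for all $i$. These conditions become weaker when $\kappa$ is replaced by $\nu$. \qed

\medskip

The next lemma is a form of a conjecture of Kostant, proved for $k=1$ by Berenstein and Zelevinsky \cite{BZ}. The argument below is that of Chiriv\`\i, Kumar and Maffei \cite{CKM}.

\begin{lemma}\label{T:102}
Let $k\ge1$ be an integer. If $\nu\in Q^+$ and $\|\nu\|\le2k$, then $V_\nu$ occurs in $\End V_{k\rho}\cong V_{k\rho}\otimes V_{k\rho}$.
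\end{lemma}

\emph{Proof.} The point $\nu/k$ lies in the polytope defined by
\[
\langle x,\alpha_i^\vee\rangle\ge0,\qquad s_i(x)\le s_i(2\rho)\qquad(1\le i\le n-1).
\]
If the second inequality is an equality for some $i$, then $2\rho-x$ is a nonnegative combination of the other simple roots, so $\langle x,\alpha_i^\vee\rangle\ge2$. Thus at a vertex exactly one of the two equalities holds for each $i$. Let $J$ be the set of $i$ for which the first one holds. The vertex is then $2\rho-2\rho_J$, where $2\rho_J$ is the sum of the positive roots of the Levi subgroup $L_J$.

The highest weight vector of $V_\rho$ generates an irreducible $L_J$--module $U$. It is killed by the $e_i$ with $i\notin J$, and it is self dual for the derived group of $L_J$. The vector of $U\otimes U$ fixed by that derived group is therefore a highest weight vector in $V_\rho\otimes V_\rho$. Its weight is $2\rho-2\rho_J$.

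The triples $(\lambda,\mu,\nu)$ with $V_\nu\subset V_\lambda\otimes V_\mu$ form a semigroup under addition. Writing $\nu/k$ as a rational convex combination of the vertices, we get $V_{N\nu}\subset V_{Nk\rho}\otimes V_{Nk\rho}$ for some $N\ge1$. Since $2k\rho-\nu$ lies in the root lattice, the saturation theorem of Knutson and Tao \cite{KT} allows us to take $N=1$. \qed

\medskip

The following proposition is the main point. A large weight can be made much shorter while keeping more than the square root of its dimension.

\begin{proposition}\label{T:103}
Let $\nu$ be a dominant weight with $\|\nu\|>1440$. Then there is a dominant weight $\kappa$ such that

\textnormal{(1)} $\nu-\kappa$ is dominant;

\textnormal{(2)} $\|\kappa+\kappa^*\|<\|\nu\|/2$;

\textnormal{(3)} $(\dim V_\kappa)^2>\dim V_\nu$.
\end{proposition}

\emph{Proof.} Put $k=\lfloor n/2\rfloor$, $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. Normalize $\nu\in\mathbb Z^n$ by $\nu_{k+1}=0$. Then $\nu_i\ge0$ on $I$ and $\nu_i\le0$ on $J$.

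Put $M=36n$. Let $\varphi:\mathbb Z\to\mathbb Z$ be the odd function with
\[
\varphi(x)=x\quad(0\le x\le M),\qquad
\varphi(x)=M+\Bigl\lfloor\frac{x-M}6\Bigr\rfloor\quad(x\ge M),
\]
and set $\kappa_i=\varphi(\nu_i)$. The increments $\varphi(x+1)-\varphi(x)$ are all $0$ or $1$. So $\kappa$ and $\nu-\kappa$ are dominant, which proves (1).

For (2), note that $|\varphi(x)|\le 5M/6+|x|/6=30n+|x|/6$. For $i\le n/2$ this gives
\[
s_i(\kappa+\kappa^*)=\sum_{j\le i}(\kappa_j-\kappa_{n+1-j})\le 60ni+\frac16\,s_i(\nu+\nu^*).
\]
In this range $s_i(\rho)\ge ni/4$. Also $s_i=s_{n-i}$ on self dual weights. Hence
\[
\|\kappa+\kappa^*\|\le240+\|\nu\|/3<\|\nu\|/2 .
\]

It remains to prove (3). Call an index $i$ \emph{large} if $|\nu_i|>M$. There is a large index, since otherwise $s_i(\nu)\le2Mi(n-i)/n$ for all $i$, and $\|\nu\|\le144$. By Weyl's formula,
\[
\frac{(\dim V_\kappa)^2}{\dim V_\nu}=\prod_{i<j}f_{ij},\qquad
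f_{ij}=\frac{(\kappa_i-\kappa_j+j-i)^2}{(j-i)(\nu_i-\nu_j+j-i)}.
\]
Among any six consecutive increments of $\varphi$, at least one is $1$. So $\kappa_i-\kappa_j\ge(\nu_i-\nu_j-5)/6$, and hence $\kappa_i-\kappa_j+j-i\ge(\nu_i-\nu_j+j-i)/6$. Therefore
\[
f_{ij}\ge\frac{\kappa_i-\kappa_j+j-i}{6(j-i)}.
\]
There are three kinds of pairs $i<j$.

(a) Neither index is large. Then $\kappa_i-\kappa_j=\nu_i-\nu_j$, so $f_{ij}\ge1$.

(b) At least one index is large, and $i\in I$, $j\in J$. Then $\kappa_i-\kappa_j\ge M>36(j-i)$, so $f_{ij}>6$.

(c) At least one index is large, and both lie in $I$ or both lie in $J$. Then $f_{ij}\ge1/6$.

Let $a$ and $b$ be the numbers of large indices in $I$ and in $J$, so that $a+b\ge1$. The numbers of pairs of kinds (b) and (c) are
\[
N_b=a|J|+b|I|-ab,\qquad N_c=a|I|+b|J|-\frac{a(a+1)}2-\frac{b(b+1)}2 .
\]
We have $N_b\ge1$. With $d=a-b$ and $\epsilon=|J|-|I|\in\{0,1\}$,
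\[
2(N_b-N_c)=d^2+2\epsilon d+a+b\ge-1+a+b\ge0 .
\]
Hence $\prod f_{ij}>6^{N_b-N_c}\ge1$. \qed

\section{Cuspidality Criterion for the Lifts $r(\pi)$}
\label{S:2}

We now prove Theorem~\ref{TM:A}. The automorphic input is the following (\cite{JS1}, \cite{JS2}, \cite{Sh}).

\begin{lemma}[Jacquet--Shalika, Shahidi]\label{T:201}
Let $\Pi=\boxplus_i\sigma_i$ and $\Pi'=\boxplus_j\sigma_j'$ be isobaric sums of unitary cuspidal representations, unramified outside $S$.

\textnormal{(1)} The number
\[
\langle\Pi,\Pi'\rangle:=-\ord_{s=1}L^S(s,\Pi\times\widetilde{\Pi}')
\]
equals the number of pairs $(i,j)$ with $\sigma_i\cong\sigma_j'$.

\textnormal{(2)} The Satake eigenvalues of $\Pi$ at $v\notin S$ have absolute value less than $Nv^{1/2}$.

\textnormal{(3)} If $\Pi$ is cuspidal of degree greater than $1$, then $L^S(s,\Pi)$ is holomorphic and nonzero on $\Re s\ge1$.
\end{lemma}

Assume for the rest of the section that every $r(\pi)$ is automorphic. For $\lambda\in Q^+$, view $V_\lambda$ as a representation of $GL_n(\mathbb C)$ trivial on the center, and let $\Pi_\lambda$ be the corresponding lift of $\pi$. Put
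\[
m_\lambda=-\ord_{s=1}L^S(s,\Pi_\lambda).
\]
By Lemma~\ref{T:201}, $m_\lambda$ is a nonnegative integer, and $m_0=1$. Comparing Euler factors outside $S$, we get
\begin{align}
\langle\Pi_\nu,\Pi_\mu\rangle&=\sum_{\lambda\in Q^+}[V_\nu\otimes V_\mu^\vee:V_\lambda]\,m_\lambda,\label{E:pair}\\
\langle r(\pi),r(\pi)\rangle&=\sum_{\lambda\in Q^+}[\End r:V_\lambda]\,m_\lambda.\label{E:norm}
\end{align}

\begin{proposition}\label{T:202}
If $m_\nu>0$ for some nonzero $\nu\in Q^+$, then this happens for some nonzero $\nu$ with $\|\nu\|\le1440$.
\end{proposition}

\emph{Proof.} Choose $\nu\ne0$ with $m_\nu>0$ and $R=\|\nu\|$ minimal. Suppose that $R>1440$.

Let $\mathcal M$ be the set of $\mu\in Q^+$ with $\|\mu\|<R/2$. If $\mu,\mu'\in\mathcal M$, then every constituent $V_\lambda$ of $V_\mu\otimes V_{\mu'}^\vee$ has $\|\lambda\|<R$, by \eqref{E:tri}. So only $\lambda=0$ contributes to \eqref{E:pair}, and $\langle\Pi_\mu,\Pi_{\mu'}\rangle=\delta_{\mu\mu'}$. Thus the $\Pi_\mu$ with $\mu\in\mathcal M$ are cuspidal and pairwise inequivalent.

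For such $\mu$, the multiplicity of $\Pi_\mu$ in the isobaric sum $\Pi_\nu$ is $\langle\Pi_\nu,\Pi_\mu\rangle$. All the terms of \eqref{E:pair} are nonnegative. Keeping only $\lambda=\nu$, we find
\[
\langle\Pi_\nu,\Pi_\mu\rangle\ge[V_\nu\otimes V_\mu^\vee:V_\nu]=[\End V_\nu:V_\mu].
\]
Comparing degrees gives
\[
\dim V_\nu\ge\sum_{\mu\in\mathcal M}[\End V_\nu:V_\mu]\,\dim V_\mu .
\]

Now take $\kappa$ as in Proposition~\ref{T:103}. By part (2) and \eqref{E:tri}, every constituent of $\End V_\kappa$ has its highest weight in $\mathcal M$. By part (1) and Lemma~\ref{T:101}, the last sum is therefore at least $\dim\End V_\kappa=(\dim V_\kappa)^2$. This contradicts part (3). \qed

\bigskip

\emph{Proof of Theorem~\ref{TM:A}.}

Assume (1). The restriction of $r_0$ to $SL_n(\mathbb C)$ is $V_{720\rho}$. By Lemma~\ref{T:102}, $\End r_0$ contains $V_\nu$ for every $\nu\in Q^+$ with $\|\nu\|\le1440$. Since $\langle r_0(\pi),r_0(\pi)\rangle=1$, formula \eqref{E:norm} shows that $m_\nu=0$ for all such $\nu\neq0$. By Proposition~\ref{T:202}, $m_\nu=0$ for every $\nu\ne0$. Then \eqref{E:norm} gives $\langle r(\pi),r(\pi)\rangle=1$ for every irreducible $r$. This is (2).

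Assume (2). Apply Lemma~\ref{T:201}(2) to all the symmetric powers of $\pi$ and to their duals. It follows that the eigenvalues of $A_v$ have absolute value $1$. By Lemma~\ref{T:201}(3), $L^S(s,\Pi_\nu)$ is holomorphic and nonzero on $\Re s\ge1$ for every $\nu\ne0$. This implies equidistribution, by \cite[Appendix to Chapter I]{Se}. So (3) holds.

Assume (3). For $\nu\ne0$ the character of $V_\nu$ has Haar mean zero. So $\log L^S(s,\Pi_\nu)=o\bigl(\log\frac1{s-1}\bigr)$ as $s\to1^+$, and $m_\nu=0$. Now (1) follows from \eqref{E:norm}. \qed

\section{Equidistribution on a General Group}
\label{S:3}

In the setting of Theorem~\ref{TM:B} there are no cuspidal constituents to count. We use a Fej\'er kernel instead, in the manner of Wiener's inequality for Fourier series with nonnegative coefficients.

Let $\widetilde G$ be the simply connected cover of $G$. For a dominant weight $\lambda$ of $\widetilde G$, let $\chi_\lambda$ be the irreducible character and $d_\lambda=\chi_\lambda(1)$. Define the \emph{level}
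\[
\ell(\lambda)=\max_\alpha|\langle\lambda,\alpha^\vee\rangle|,
\]
where $\alpha$ runs over the roots. This formula defines a norm invariant under the Weyl group. So the constituents of $\chi_\lambda\chi_\mu$ and of $\chi_\lambda\bar\chi_\mu$ have level at most $\ell(\lambda)+\ell(\mu)$. Put
\[
D(k)=\sum_{\ell(\lambda)\le k}d_\lambda^2,
\]
the sum being over the dominant weights of $\widetilde G$.

\begin{lemma}\label{T:301}
For every integer $k\ge0$ we have $D(4k+3)\le4^{\dim G}D(k)$.
\end{lemma}

\emph{Proof.} Let $l$ be the rank and $N$ the number of positive roots. Write $\lambda=4\mu+\epsilon$, where $\mu$ is dominant and the coordinates of $\epsilon$ in the fundamental weights lie in $\{0,1,2,3\}$. If $\ell(\lambda)\le4k+3$, then $\ell(\mu)\le k$. Each $\mu$ arises from at most $4^l$ weights $\lambda$.

Let $\rho_G$ be half the sum of the positive roots. Since $4(\mu+\rho_G)-(\lambda+\rho_G)$ is dominant, Weyl's formula gives $d_\lambda\le4^Nd_\mu$. The lemma follows, as $l+2N=\dim G$. \qed

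\bigskip

\emph{Proof of Theorem~\ref{TM:B}.}

For a virtual character $f$ of $G$ put
\[
E(f)=\lim_{s\to1^+}\Bigl(\log\frac1{s-1}\Bigr)^{-1}\sum_{v\notin S}f(g_v)Nv^{-s}.
\]
The limit exists, and $m_\lambda=E(\chi_\lambda)$ is the order of the pole of the corresponding $L$--function at $s=1$. By hypothesis $m_\lambda$ is a nonnegative integer. Also $E(1)=1$, and $E(f)\ge0$ if $f\ge0$.

Suppose that $m_\nu>0$ for some $\nu\ne0$, and take such a $\nu$ of least level. Choose $k\ge0$ with $2k<\ell(\nu)\le2k+2$.

For each character $z$ of $\pi_1(G)\subset\widetilde G$, let $K_z$ be the sum of $d_\mu\chi_\mu$ over those $\mu$ of level at most $k$ for which $\pi_1(G)$ acts by $z$. Put
\[
K=\sum_z|K_z|^2 .
\]
This is the character of a representation of $G$, and $K\ge0$. Its constituents have level at most $2k<\ell(\nu)$, so $E(K)$ is the Haar mean of $K$. Together with the Cauchy--Schwarz inequality this gives
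\[
E(K)=D(k),\qquad K(1)\ge D(k)^2/|\pi_1(G)|.
\]

Let $\Phi$ be the sum of $d_\lambda\chi_\lambda$ over the irreducible characters of $G$ of level at most $4k+2$. It is real valued, and $\Phi\le\Phi(1)\le D(4k+3)$. All constituents of $K\chi_\nu$ have level at most $4k+2$. So the multiplicity of $\chi_\nu$ in $K\Phi$ is
\[
\int_G\Phi\,\overline{K\chi_\nu}=K(1)\,d_\nu .
\]
Since every $m_\lambda$ is nonnegative, we obtain
\[
K(1)\,d_\nu\le E(K\Phi)\le\Phi(1)\,E(K)\le D(4k+3)\,D(k).
\]
By Lemma~\ref{T:301}, $d_\nu\le4^{\dim G}|\pi_1(G)|$. As $G$ is semisimple, $d_\nu>1$. This contradicts the hypothesis.

Hence $E$ agrees with the Haar integral on all characters. Equidistribution follows from the Peter--Weyl theorem. \qed

\section{Sato--Tate Measures for $GL(2)$}
\label{S:4}

We first classify the relevant measures. The argument is parallel to Smith's classification \cite{Sm} of the graphs of norm at most $2$. The measures (1), (2), (3) and (5) of Theorem~\ref{TM:C} are the familiar spectral measures of the diagrams $A_m$, $D_{m+2}$, $E_8$ and affine $E_8$ (see \cite{BB}). Here no graph is given, and the additional case (4) appears.

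Write $x=z+z^{-1}=2\cos\theta$ and $U_j(x)=z^j+z^{j-2}+\dots+z^{-j}$. The $U_j$ are the monic orthogonal polynomials of the Sato--Tate measure, and they have norm $1$.

\begin{proposition}\label{T:401}
Let $\mu$ be a symmetric probability measure on $[-2,2]$ with integer moments. Suppose that $\int U_j^2\,d\mu=1$ for $j\le4$. Then $\mu$ is the Sato--Tate measure or one of the measures \textnormal{(1)--(5)} of Theorem~\ref{TM:C}. In case \textnormal{(4)} we have $\int U_{10}\,d\mu=1$, and in case \textnormal{(5)} we have $\int U_{12}\,d\mu=1$.
\end{proposition}

\emph{Proof.} Let $p_j$ be the monic orthogonal polynomials of $\mu$, and put $h_j=\int p_j^2\,d\mu$. As long as $h_j>0$, we have
\[
p_{j+1}=xp_j-(h_j/h_{j-1})\,p_{j-1}.
\]
We use three standard facts.
\begin{itemize}
\item If $h_j=0$, then $\mu$ is supported on the zeros of $p_j$ and is determined by $h_0,\dots,h_{j-1}$.
\item The zeros of $p_j$ lie in $[-2,2]$, and in $(-2,2)$ if $h_j>0$. So $p_j(2)\ge0$, and equality forces $h_j=0$.
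\item The product $h_jh_{j-2}h_{j-4}\cdots$ is the Gram determinant of $x^j,x^{j-2},\dots$, so it is an integer.
\end{itemize}

If all $h_j=1$, then $\mu$ is the Sato--Tate measure. Otherwise let $m$ be least with $h_m\ne1$. Then $p_j=U_j$ for $j\le m$, so $m\ge5$ and $h_m\in\mathbb Z$.

If $h_m=0$, we are in case (1). If not, then $p_{m+1}(2)=2(m+1)-mh_m\ge0$ forces $h_m=2$. Thus
\[
p_{m+1}=z^{m+1}+z^{-m-1},\qquad p_{m+1}(2)=2,
\]
and $h_{m+1}\in\mathbb Z$.

If $h_{m+1}=0$, we are in case (2). If not, then $p_{m+2}(2)=4-(m+1)h_{m+1}/2\ge0$ forces $h_{m+1}=1$. From $xp_{m+1}=p_{m+2}+p_m/2$ we get
\[
h_{m+2}+\tfrac12=\int(xp_{m+1})^2\,d\mu\in\mathbb Z .
\]
So $h_{m+2}\ge1/2$. Now $p_{m+3}(2)=7-m-2h_{m+2}\ge0$ gives $h_{m+2}=1/2$ and $m\in\{5,6\}$. Since $U_{2m}=U_m^2-U_{m-1}^2$, we also have $\int U_{2m}\,d\mu=h_m-1=1$.

Let $m=6$. Then $p_9(2)=0$, so $h_9=0$ and $\mu$ is uniquely determined. The distribution of the trace on the binary icosahedral group satisfies the hypotheses with $m=6$. So we are in case (5).

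Let $m=5$. Then $p_7(2)=p_8(2)=1$, $h_8\in\mathbb Z$, and
\[
z^8p_8=z^{16}+z^{14}-z^{10}-z^8-z^6+z^2+1
\]
is the $60$-th cyclotomic polynomial. If $h_8=0$, we are in case (3). If not, then $p_9(2)=2-2h_8\ge0$ gives $h_8=1$ and $h_9=0$. The recursion yields $p_9=(z^4-z^{-4})(z^5-z^{-5})$, and we are in case (4). \qed

\bigskip

\emph{Proof of Theorem~\ref{TM:C}.}

We first recall Langlands' argument for temperedness \cite{L1}. The Euler product
\[
L^S(s,\pi,\sym^j\otimes(\sym^j)^\vee)=\prod_{i=0}^jL^S(s,A^{2i}(\pi))
\]
has nonnegative coefficients and is holomorphic in $\Re s>1$. By Landau's lemma it converges there. So the eigenvalues $\alpha_v,\beta_v$ of $A_v$ satisfy $|\alpha_v/\beta_v|^{\pm j}\le Nv$ for all $j$. As $|\alpha_v\beta_v|=1$, both have absolute value $1$.

The trace of the Satake parameter of $A^{2j}(\pi)$ at $v$ is $U_{2j}(|a_v|)$. Hence, as $s\to1^+$, the measures
\[
\Bigl(2\log\frac1{s-1}\Bigr)^{-1}\sum_{v\notin S}\bigl(\delta_{|a_v|}+\delta_{-|a_v|}\bigr)Nv^{-s}
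\]
converge to a symmetric probability measure $\mu$ on $[-2,2]$ with
\[
\int U_{2j}\,d\mu=-\ord_{s=1}L^S(s,A^{2j}(\pi)).
\]
So $\mu$ has integer moments. For $j\le4$, $\sym^j(\pi)$ is cuspidal, so $\int U_j^2\,d\mu=1$. Proposition~\ref{T:401} now gives the list, and the poles in cases (4) and (5).

In cases (1), (2) and (3), the polynomial $U_j$ vanishes on the support of $\mu$ for $j=m$, $2m+1$ and $29$ respectively. Then
\[
0=\int U_j^2\,d\mu=1+\sum_{i=1}^j\int U_{2i}\,d\mu .
\]
So one of the integrals on the right is negative, and the corresponding $L$--function vanishes at $s=1$. \qed

\medskip

\emph{Remark.} The measure (1) has integer moments, and they agree with the Sato--Tate moments below order $2m$. So integrality and positivity alone cannot give a finite criterion. This is why Theorem~\ref{TM:B} assumes nonvanishing.

\end{document}
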